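\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{MainTh}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
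\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Automorphisms that do not lift]
{Infinitely generated free Burnside groups: automorphisms that do not lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F28 (20F50, 20E10, 20F45, 18M20)}

\begin{abstract}
Bryant and Macedo\'nska proved that every automorphism of an infinitely
generated nilpotent relatively free group lifts to the free group.
We show that this fails for the free Burnside groups of every exponent
with a prime divisor $p\ge5$, for the restricted Burnside groups of
exponent $p\ge5$, and for the free $3$-Engel groups. In a free group of
any rank, neither $x^2$ nor $x[x,y]$ is congruent to a primitive element
modulo $p$-th powers. Moreover, an endomorphism of a finitely generated
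free group which, for infinitely many primes $p$, extends modulo $p$-th
powers to an automorphism of a larger free group is itself an automorphism.
The obstruction is a Haar integral in a symmetric fusion category of
characteristic $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a free group, $\fV$ a variety of groups and $\fV(F)$ the
corresponding verbal subgroup. An automorphism of $F/\fV(F)$ is called
{\it tame} if it is induced by an automorphism of $F$. In finite rank,
non-tame automorphisms are common; they occur already in free nilpotent
groups of class three \cite{An}. In infinite rank there are always spare
generators, and they tend to absorb the obstructions. Let us say that
$\fV$ has the {\it lifting property} if all automorphisms of $F/\fV(F)$
are tame whenever $F$ has infinite rank. Extending a result of Swan on
abelian groups, Bryant and Macedo\'nska \cite{BM} proved that every
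nilpotent variety has the lifting property. Bryant and Groves \cite{BGr2}
proved it for the variety of metabelian groups, Bryant and Gupta
\cite{BGu} for the nilpotent-by-abelian varieties containing the latter,
and Bryant and Roman'kov \cite{BR} for all nilpotent-by-abelian varieties.
Spare generators are used in a similar way in Tolstykh's proof \cite{To}
that the automorphism group of an infinitely generated free nilpotent
group of class at least two is complete.

Roman'kov's survey \cite{Ro} records one result in the opposite direction:
by Bryant and Groves \cite{BGr1}, the variety generated by a non-abelian
finite simple group does not have the lifting property. This says nothing
about varieties of $p$-groups. Nor does it settle the question for any
Burnside variety, since an automorphism of a free group of a subvariety
need not come from the larger variety.

Write $\fB_n$ for the variety of groups of exponent dividing $n$, and
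$\fE_n$ for the variety of $n$-Engel groups. For a prime $p$, let $\fK_p$
be the variety generated by the finite groups of exponent $p$. By
Kostrikin's theorem \cite{Ko} it is locally finite. Our main result,
proved as Theorem \ref{Main}, is the following.

\begin{MainTh}
Let $F$ be a free group of infinite rank $\kappa$, and let $\fV$ be
$\fB_n$ where $n$ has a prime divisor $p\ge5$, or $\fK_p$ where $p\ge5$,
or $\fE_3$, or $\fE_4$. Then $F/\fV(F)$ has a non-tame automorphism which
moves only one element of a basis. The tame automorphisms form a nowhere
dense subgroup of index $2^\kappa$.
\end{MainTh}

The varieties $\fB_2$, $\fB_3$ and $\fE_2$ are nilpotent. Hence
{\it a Burnside variety of prime exponent $p$ has the lifting property if
and only if $p\le3$}, and the theorem of Bryant and Macedo\'nska does not
extend to locally nilpotent varieties.

The automorphisms are explicit. In the free Burnside group of exponent
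$p\ge5$, replace one generator $x$ by $x^2$; in the locally nilpotent
cases, replace $x$ by $x[x,y]$. We prove that no primitive element of a
free group, in however many letters, is congruent to these words
(Theorem \ref{NotPrim}). They are in no way exceptional.
{\it Every} endomorphism of a finitely generated free group that is not
an automorphism is obstructed modulo $p$-th powers for all but finitely
many primes $p$ (Theorem \ref{Rigid}).

A familiar way to show that a word is not primitive is to show that its
values on some finite or compact group are not uniformly distributed;
see Puder and Parzanchevski \cite{PP}. This cannot work directly here,
because $x^2$ and $x[x,y]$ are uniformly distributed on every finite group
of exponent $p$. We use instead an infinitesimal group scheme in a
symmetric tensor category of characteristic $p$. Its groups of points are
ordinary groups which, modulo scalars, have exponent $p$. Yet it carries
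an invariant integral of total mass one, and on short words this integral
behaves as the Haar integral of $\SU(N)$.

The categories in question were constructed by Gelfand and Kazhdan
\cite{GK} and by Georgiev and Mathieu \cite{GM}, and the group scheme is
Deligne's fundamental group \cite{De}. Quinn \cite{Qu} proposed to use
these categories to obtain invariants of group presentations (see also
\cite{Bo}), and the invariance of our integrals under Nielsen
transformations is of the same nature. The groups of points are close in
spirit to the insoluble groups of prime exponent found by Bachmuth,
Mochizuki and Walkup \cite{BMW} and by Razmyslov \cite{Ra}. What we add is
that the integrals depend on a word only modulo the laws of these groups,
and therefore obstruct lifting in all ranks at once. The reader needs only
the formalism of duals and traces in a symmetric monoidal category; the
one substantial fact about such categories that we use is quoted as
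Theorem \ref{GKGM}.

In Section 1 we integrate words and check that the result is invariant
under $\Aut(F)$. In Section 2 we prove that the groups of points satisfy
the required laws. Section 3 computes the integrals for $x^k$ and
$x[x,y]$. Section 4 compares them with integrals over unitary groups and
treats arbitrary endomorphisms. The main theorem is deduced in Section 5.

\section{Integrating words}

We fix a prime $p\ge5$ and an algebraic closure $\Bbbk$ of the field with
$p$ elements. The free group on $x_1,\ldots,x_r$ is denoted by $F_r$.
We put $[a,b]=aba^{-1}b^{-1}$, and longer commutators are left-normed.

In this section $\cC$ is any {\it symmetric fusion category} over $\Bbbk$.
This means that $\cC$ is a semisimple $\Bbbk$-linear rigid symmetric
monoidal category with finite-dimensional spaces of morphisms, finitely
many simple objects up to isomorphism, and a simple unit object $\one$.

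Let $R$ be a commutative, associative and unital algebra in $\cC$. The
category $\cC_R$ of free $R$-modules has the same objects as $\cC$, and
$$
\Hom_R(X,Y)=\Hom(X,R\otimes Y).
$$
Morphisms are composed and tensored by means of the multiplication of $R$.
This category is again rigid symmetric monoidal, and its traces take
values in the commutative ring $R_0=\Hom(\one,R)$. The unit of $R$ allows
us to regard morphisms of $\cC$ as morphisms of $\cC_R$. A morphism of
algebras $a:R\to R'$ induces a symmetric monoidal functor
$a_*:\cC_R\to\cC_{R'}$.

Let $G(R)$ be the group of all families $g=(g_X)$, where
$g_X\in\Aut_R(X)$, such that
$$
g_Yf=fg_X \ \text{ for all } f:X\to Y \text{ in } \cC,\qquad
g_{X\otimes Y}=g_X\otimes g_Y,\qquad g_\one=\id.
$$
By naturality with respect to evaluation and coevaluation, invertibility
follows from the displayed conditions, and $g_X^{-1}$ is the dual of
$g_{X^*}$.

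The next proposition says that $G$ is an affine group scheme in $\cC$.
It is Deligne's construction \cite[\S8]{De}, which is short in the
semisimple case.

\begin{Prop}\label{Univ}
There are a commutative algebra $\cO$ in $\cC$ and an element
$t\in G(\cO)$ with the following properties. Put $\cO_r=\cO^{\otimes r}$,
and let $t^{(i)}\in G(\cO_r)$ be the image of $t$ under the inclusion of
the $i$-th factor.

{\rm (i)} For every object $M$, the rule
$$
a\mapsto (a\otimes\id)\circ
\bigl(t^{(1)}_{X_1}\otimes\cdots\otimes t^{(r)}_{X_r}\bigr)
$$
is a bijection from $\Hom(\cO_r,M)$ onto the set of families of morphisms
$X_1\otimes\cdots\otimes X_r\to M\otimes X_1\otimes\cdots\otimes X_r$
natural in each $X_i$.

{\rm (ii)} For any $g_1,\ldots,g_r\in G(R)$ there is a unique morphism of
algebras $a:\cO_r\to R$ with $a_*t^{(i)}=g_i$ for all $i$.
\end{Prop}

\begin{proof}
Let $\cO=\bigoplus_L L\otimes L^*$, the sum over the simple objects.
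A natural family $X\to M\otimes X$ is determined by its values on the
simple objects, and these can be chosen freely. Since
$\Hom(L\otimes L^*,M)=\Hom(L,M\otimes L)$, such families correspond to
morphisms $\cO\to M$. Let $t$ correspond to $\id_\cO$. The same argument
in $r$ variables gives (i).

Define the multiplication $\cO\otimes\cO\to\cO$ as the morphism
corresponding to the family $t_{X\otimes Y}$, and the unit as $t_\one$.
The family $t$ is natural with respect to the associativity, symmetry and
unit isomorphisms. By the uniqueness in (i), the algebra $\cO$ is
therefore associative, commutative and unital, and $t\in G(\cO)$. Again by
uniqueness, a morphism $\cO\to R$ preserves products and units precisely
when the corresponding family lies in $G(R)$. This proves (ii) for $r=1$.
The general case follows since the tensor product is the coproduct of
commutative algebras.
\end{proof}

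Let
$$
\rho:F_r\to G(\cO_r),\qquad \rho(x_i)=t^{(i)},
$$
be the generic homomorphism. For $\theta\in\Aut(F_r)$, part (ii) gives a
unique endomorphism $\theta^\sharp$ of the algebra $\cO_r$ such that
$\theta^\sharp_*\rho(v)=\rho(\theta v)$ for all $v\in F_r$. By uniqueness,
$\theta\mapsto\theta^\sharp$ is an action of $\Aut(F_r)$ on $\cO_r$.

For an object $X$, let $P_X\in\End(X)$ be the projection onto the isotypic
component of $\one$. The family $(P_X)$ is natural, so it corresponds to a
morphism $I:\cO\to\one$. For a morphism $f:X\to Y$ of $\cC_{\cO_r}$ we set
$$
\int f=(I^{\otimes r}\otimes\id)\circ f\ \in\ \Hom(X,Y).
$$
This operation is the composite, in any order, of the operations $\int_i$
which apply $I$ to the $i$-th factor only. The operation $\int_i$ is
linear over the product of the other factors. It therefore commutes with
composition and tensoring with morphisms defined over those factors, and
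in particular with taking traces and duals. As $P_\one=\id$, it does not
change a morphism defined over the other factors. By definition,
\begin{equation}\label{IntDef}
\int t^{(1)}_{X_1}\otimes\cdots\otimes t^{(r)}_{X_r}
=P_{X_1}\otimes\cdots\otimes P_{X_r}.
\end{equation}

\begin{Lem}\label{Nielsen}
$I^{\otimes r}\circ\theta^\sharp=I^{\otimes r}$ for every
$\theta\in\Aut(F_r)$.
\end{Lem}

\begin{proof}
By Proposition \ref{Univ} (i), we have to show that \eqref{IntDef} remains
true when each $t^{(i)}$ is replaced by $\rho(\theta x_i)$. It is enough
to do this for Nielsen's generators of $\Aut(F_r)$. For permutations of
the basis it is clear. For $x_1\mapsto x_1^{-1}$ it follows from
$$
\int t_X^{-1}=\int (t_{X^*})^*=(P_{X^*})^*=P_X.
$$
For $x_1\mapsto x_1x_2$ we integrate over the first factor:
$$
\int_1 \bigl(t^{(1)}_{X_1}t^{(2)}_{X_1}\bigr)\otimes t^{(2)}_{X_2}
\otimes\cdots\otimes t^{(r)}_{X_r}
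=\bigl(P_{X_1}t^{(2)}_{X_1}\bigr)\otimes t^{(2)}_{X_2}
\otimes\cdots\otimes t^{(r)}_{X_r}.
$$
The morphism $P_{X_1}$ factors through a sum of copies of $\one$, on which
$t^{(2)}$ is the identity. Hence $P_{X_1}t^{(2)}_{X_1}=P_{X_1}$ by
naturality, and it remains to integrate over the other factors.
\end{proof}

Now fix an object $V$ of $\cC$. For $v_1,\ldots,v_s\in F_r$ define
\begin{equation}\label{Bracket}
\br{v_1,\ldots,v_s}=\int \prod_{j=1}^s\tr\rho(v_j)_V\ \in\ \Bbbk.
\end{equation}
This does not change when $r$ is increased, or when the letters are
renumbered. It is thus defined for elements of a free group $F$ of any
rank with a given basis $\cX$.

\begin{Prop}\label{Inv}
$\br{\theta v_1,\ldots,\theta v_s}=\br{v_1,\ldots,v_s}$ for all
$v_1,\ldots,v_s\in F$ and all $\theta\in\Aut(F)$.
\end{Prop}

\begin{proof}
In finite rank this is Lemma \ref{Nielsen}. In general, choose subgroups
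$F_r\le F_m$ generated by finite subsets of $\cX$ so that $F_r$ contains
all $v_j$ and $F_m$ contains $\theta(F_r)$. The subgroup $\theta(F_r)$ is
a free factor of $F$, hence of $F_m$ by the Kurosh theorem. So $\theta$
agrees on $F_r$ with an automorphism of $F_m$.
\end{proof}

We shall also need the orthogonality relations.

\begin{Lem}\label{Schur}
{\rm (i)} $\int\tr t_X$ is the multiplicity of $\one$ in $X$, read in
$\Bbbk$.

{\rm (ii)} Let $L$ be a simple object with $\dim L\ne0$, and let $A$ be an
endomorphism of $L$ defined over the factors of $\cO_r$ other than the
$i$-th. Then
$$
\int_i t^{(i)}_L A\,\bigl(t^{(i)}_L\bigr)^{-1}=\frac{\tr A}{\dim L}\,\id_L.
$$
\end{Lem}

\begin{proof}
(i) The integral is $\tr P_X$.

(ii) Identify $A$ with a morphism $\widehat A:\one\to L\otimes L^*$.
Its conjugate is then identified with $t^{(i)}_{L\otimes L^*}\widehat A$,
whose integral is $P_{L\otimes L^*}\widehat A$. Since $\one$ occurs in
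$L\otimes L^*$ exactly once, $P_{L\otimes L^*}$ is evaluation followed by
coevaluation, divided by $\dim L$. Evaluation takes $\widehat A$ to
$\tr A$, and coevaluation corresponds to $\id_L$.
\end{proof}

\section{Bounding the exponent}

Let $2\le N<p$, and let $\cT$ be the category of tilting modules of the
algebraic group $\SL_N$ over $\Bbbk$. It contains the natural module
$V=\Bbbk^N$ and is closed under duals, tensor products, direct sums and
direct summands.

\begin{Th}[{\cite{GK,GM}; see also \cite[Section 4.3.2]{Os},
\cite[Theorem 2.6]{EO}}]\label{GKGM}
There are a symmetric fusion category $\cC$ over $\Bbbk$ and a full
$\Bbbk$-linear symmetric monoidal functor $\cT\to\cC$ which takes an
indecomposable module to zero if its dimension is divisible by $p$, and to
a simple object otherwise.
\end{Th}

From now on $\cC$ is this category, known as the Verlinde category of
$\SL_N$. We use the same symbol for a module and for its image in $\cC$.
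The brackets \eqref{Bracket} are formed with the natural module $V$, and
we write $\br{\cdots}_{N,p}$ when the parameters matter.

For $0\le j<p$, let $S^j$ and $\Lambda^j$ be the images of the symmetrizing
and the antisymmetrizing idempotents on $V^{\otimes j}$. The module $S^j$
is simple: its monomials have distinct weights, and since $j<p$ the
elementary matrices of the Lie algebra connect any two of them. Its
dimension is $(j+1)\cdots(j+N-1)/(N-1)!$. Hence in $\cC$
\begin{equation}\label{Vanish}
S^j \text{ is simple for } 0\le j\le p-N,\qquad
S^j=0 \text{ for } p-N<j<p.
\end{equation}

\begin{Prop}\label{Exp}
Let $R$ be a commutative algebra in $\cC$ and $g\in G(R)$. Then $g_V^p$ is
a scalar, that is, it lies in $R_0\cdot\id_V$.
\end{Prop}

\begin{proof}
Put $A=g_V$, and for $0\le j<p$ put
$$
h_j=h_j(g)=\tr g_{S^j},\qquad e_j=e_j(g)=\tr g_{\Lambda^j}.
$$
In any rigid symmetric monoidal category, for $\sigma\in\Sym(j)$ the trace
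of $\sigma\circ A^{\otimes j}$ is the product of the traces $\tr A^{|c|}$
over the cycles $c$ of $\sigma$. So $h_j$ and $e_j$ are expressed through
$\tr A,\tr A^2,\ldots$ by the formulas which express the complete and the
elementary symmetric functions through power sums. These formulas have no
denominators divisible by $p$. The classical identities
\begin{equation}\label{Newton}
\sum_{i=0}^j(-1)^ie_ih_{j-i}=0\qquad(0<j<p)
\end{equation}
therefore hold in $R_0$. Furthermore, $e_j=0$ for $N<j<p$, and $h_j=0$ for
$p-N<j<p$ by \eqref{Vanish}.

Next we derive the Cayley--Hamilton identity, as is usual in the theory of
trace identities. The endomorphism $\sum_\sigma\sgn(\sigma)\sigma$ of
$V^{\otimes(N+1)}$ is zero in $\cT$, hence in $\cC$. Compose it with
$A^{\otimes N}\otimes\id_V$ and take the trace over the first $N$ factors.
There are $N!/(N-l)!$ cycles of length $l+1$ through the point $N+1$.
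Each contributes $(-1)^lA^l$, and the permutations of the remaining $N-l$
points contribute $(N-l)!\,e_{N-l}$ in total. Dividing by $N!$, we find
that $A$ is a root of
\begin{equation}\label{CH}
c(T)=\sum_{i=0}^N(-1)^ie_iT^{N-i}.
\end{equation}

Multiply $c(T)$ by $\sum_{l=0}^{p-N}h_lT^{p-N-l}$. For $0<j<p$, the
coefficient of $T^{p-j}$ in the product is the sum \eqref{Newton} with
some vanishing terms left out. So the product equals
$T^p+(-1)^Ne_Nh_{p-N}$, and $A$ is a root of it.
\end{proof}

Let $Z(R)$ be the set of those $g\in G(R)$ for which $g_V$ is a scalar.
The algebra $\End_R(V)$ is finite-dimensional over $\Bbbk$, so its group
of units is locally finite. In particular, the inverse of an invertible
scalar is one of its powers, and $Z(R)$ is a normal subgroup. The group
$$
H(R)=G(R)/Z(R)
$$
is locally finite, and by Proposition \ref{Exp} its exponent divides $p$.
Thus
\begin{equation}\label{InK}
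H(R)\in\fK_p.
\end{equation}
In the smallest case more is true.

\begin{Prop}\label{Engel}
If $N=2$ and $p=5$, then $H(R)$ is a $3$-Engel group.
\end{Prop}

\begin{proof}
Let $L=S^2$, so that $V\otimes V^*\cong\one\oplus L$. As $4<p$, the
Clebsch--Gordan decomposition $L\otimes L\cong S^0\oplus S^2\oplus S^4$
holds in $\cT$. The symmetric square of $L$ has dimension $6$, so it is
$S^0\oplus S^4$, which becomes $\one$ in $\cC$. In $\cC$ the symmetric
cube of $L$ is therefore a summand of the simple object $\one\otimes L$.
Its dimension is $10=0$ in $\Bbbk$, whereas $\dim L=3$. Hence the
symmetric cube of $L$ is zero.

Take $g\in G(R)$ and write $g_V=\lambda+\xi$, where $\lambda$ is a scalar
and $\tr\xi=0$. The morphism $V\otimes V^*\to R$ corresponding to $\xi$
vanishes on the summand $\one$. So $\xi=(a\otimes\id_V)\circ b$ for some
morphisms $b:V\to L\otimes V$ and $a:L\to R$ of $\cC$. A product
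$\xi B\xi C\xi$ in $\End_R(V)$ is then a composite involving the morphism
$$
L^{\otimes3}\xrightarrow{\ a^{\otimes3}\ }R^{\otimes3}\longrightarrow R.
$$
As $R$ is commutative, this morphism factors through the symmetric cube of
$L$, and so it is zero. Thus the two-sided ideal $J$ generated by $\xi$
satisfies $J^3=0$.

It follows that $\lambda$ is invertible, and that the normal closure of
$g_V$ in the group of units of $\End_R(V)$ lies in the group generated by
$\lambda$ and $1+J$. This group is nilpotent of class at most two. For any
unit $B$ it contains $[B,g_V]$, whence $[B,g_V,g_V,g_V]=1$.
\end{proof}

Call a tuple $v_1,\ldots,v_s$ of elements of $F_m$ {\it balanced} if
$v_1\cdots v_s$ lies in the commutator subgroup of $F_m$. We can now state
the obstruction.

\begin{Th}\label{Obstr}
Let $\fW=\fK_p$; if $N=2$ and $p=5$, we may also take
$\fW=\fK_5\cap\fE_3$. Let $F$ be a free group of any rank and
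$\varphi,\psi:F_m\to F$ homomorphisms. Suppose that some
$\theta\in\Aut(F)$ satisfies
$$
\theta\varphi(x_i)\equiv\psi(x_i)\pmod{\fW(F)}\qquad(i=1,\ldots,m).
$$
Then $\br{\varphi v_1,\ldots,\varphi v_s}=\br{\psi v_1,\ldots,\psi v_s}$
for every balanced tuple $v_1,\ldots,v_s$.
\end{Th}

\begin{proof}
By Proposition \ref{Inv} we may assume that $\theta$ is the identity.
The images of $\varphi$ and $\psi$ lie in a subgroup $F_r$ generated by
finitely many letters, and $\fW(F)\cap F_r=\fW(F_r)$ because $F_r$ is a
retract of $F$. By \eqref{InK} and Proposition \ref{Engel}, the
homomorphism $\rho$ maps $\fW(F_r)$ into $Z(\cO_r)$. Therefore
$$
\rho(\varphi x_i)_V=\lambda_i\,\rho(\psi x_i)_V
$$
with invertible scalars $\lambda_i$. The two products of traces differ by
the factor $\prod_i\lambda_i^{d_i}$, where $d_i$ is the exponent sum of
$x_i$ in $v_1\cdots v_s$. All $d_i$ are zero.
\end{proof}

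\section{Words that are not primitive modulo $p$-th powers}

In this section $N=2$. By \eqref{Vanish}, $S^{p-1}=0$ and the objects
$S^0=\one,S^1,\ldots,S^{p-2}$ are simple. They are pairwise non-isomorphic,
since their dimensions are distinct in $\Bbbk$. The object $L=S^2$ is
self-dual, and $V\otimes V^*\cong\one\oplus L$. For $w\in F$ put
$$
\chi(w)=\tr\rho(w)_L,\qquad \mu(w)=\int\chi(w)=\br{w,w^{-1}}-1.
$$
The pair $x_1,x_1^{-1}$ is balanced. So by Theorem \ref{Obstr} with $m=1$,
the function $\mu:F\to\Bbbk$ is invariant under $\Aut(F)$ and constant on
the cosets of $\fW(F)$.

\begin{Lem}\label{Values}
Let $x,y$ be distinct letters and $k$ an integer. Then
$$
\mu(x^k)=\begin{cases}
3&\text{if } k\equiv0\pmod p,\\
0&\text{if } k\equiv\pm1\pmod p,\\
1&\text{otherwise,}
\end{cases}
\qquad\text{and}\qquad \mu(x[x,y])=-\frac13.
$$
\end{Lem}

\begin{proof}
We use the notation of the proof of Proposition \ref{Exp}, with
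$h_{-1}=0$. As $\Lambda^2\cong\one$, we have $e_2=1$ and $e_1=h_1$ for
every $g$. Then \eqref{Newton} and \eqref{CH} give
$$
h_l=h_1h_{l-1}-h_{l-2}\quad(1\le l<p),\qquad
\tr A^l=h_1\tr A^{l-1}-\tr A^{l-2}\quad(l\ge2).
$$
In particular, $\tr A=h_1$ and $\tr A^2=h_1^2-2=h_2-1$. By induction,
\begin{equation}\label{Cheb}
\tr A^l=h_l-h_{l-2}\qquad(1\le l<p).
\end{equation}

Now let $h_j=h_j(\rho(x))$. Apply \eqref{Cheb} first to $\rho(x^k)$ with
$l=2$, and then to $\rho(x)$ with $l=2k$. This gives
\begin{equation}\label{Adams}
\chi(x^k)=\tr\rho(x)_V^{2k}+1=h_{2k}-h_{2k-2}+1
\qquad\Bigl(1\le k\le\frac{p-1}2\Bigr).
\end{equation}
By Lemma \ref{Schur} (i), $\int h_0=1$ and $\int h_j=0$ for $0<j<p$.
Hence $\mu(x)=0$, and $\mu(x^k)=1$ for $2\le k\le(p-1)/2$. Also
$\mu(1)=\dim L=3$. Since $x^p\in\fW(F)$ and $\mu(w^{-1})=\mu(w)$, this
covers all $k$.

Next, $x[x,y]=x^2\cdot yx^{-1}y^{-1}$. We integrate first over the factor
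belonging to $y$. By Lemma \ref{Schur} (ii), the self-duality of $L$ and
\eqref{Adams},
$$
\mu(x[x,y])=\frac13\int\chi(x^2)\chi(x^{-1})
=\frac13\int(h_4-h_2+h_0)\,h_2.
$$
The integral $\int h_jh_2$ is the multiplicity of $\one$ in
$S^j\otimes L$. It equals $1$ for $j=2$ and $0$ for $j=0,4$.
\end{proof}

\begin{Th}\label{NotPrim}
Let $p\ge5$, and let $\fV$ be a variety containing $\fK_p$; if $p=5$, it
is enough that $\fV$ contain $\fK_5\cap\fE_3$. Let $x,y$ be distinct
elements of a basis of a free group $F$ of any rank. Then no primitive
element of $F$ is congruent modulo $\fV(F)$ to $x[x,y]$, or to $x^k$ with
$k\not\equiv\pm1\pmod p$.
\end{Th}

\begin{proof}
We have $\fV(F)\le\fW(F)$. Every primitive element is an automorphic image
of $x$. So $\mu$ vanishes on every element congruent to a primitive one.
By Lemma \ref{Values} it does not vanish on the words listed.
\end{proof}

\section{Comparing with unitary groups}

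The values in Lemma \ref{Values} are, for short words, the mean values of
the adjoint character over $\SU(2)$. This is an instance of a general
fact. For $v_1,\ldots,v_s\in F_r$ put
$$
\br{v_1,\ldots,v_s}_{N,0}=\int_{\SU(N)^r}\ \prod_{j=1}^s
\tr v_j(g_1,\ldots,g_r)\,dg,
$$
where $dg$ is the Haar probability measure.

\begin{Prop}\label{Compare}
Fix $N\ge2$ and $v_1,\ldots,v_s\in F_r$. The number
$\br{v_1,\ldots,v_s}_{N,0}$ is rational. For all but finitely many primes
$p$ it is $p$-integral, and its residue modulo $p$ is
$\br{v_1,\ldots,v_s}_{N,p}$.
\end{Prop}

\begin{proof}
Suppose that $x_i$ occurs $a_i$ times and $x_i^{-1}$ occurs $b_i$ times in
the given words, and let $X_i=V^{\otimes a_i}\otimes(V^*)^{\otimes b_i}$.
The product of the traces of the words is the trace of a permutation
composed with the tensor product of all their letters. Dualize the tensor
factors that carry inverse letters. The product of traces then takes the
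form
$$
\tr\bigl(\sigma\circ((g_1)_{X_1}\otimes\cdots\otimes(g_r)_{X_r})\bigr),
$$
where $\sigma$ is built from symmetries, evaluations and coevaluations in
a way depending only on the words. This holds both for $g_i\in\SU(N)$ and
for $g_i=t^{(i)}$. Consequently
$$
\br{v_1,\ldots,v_s}_{N,p}=\tr\Bigl(\sigma\circ\bigotimes_iP_{X_i}\Bigr),
\qquad
\br{v_1,\ldots,v_s}_{N,0}=\tr\Bigl(\sigma\circ\bigotimes_iQ_{X_i}\Bigr),
$$
where $Q_X$ is the equivariant projection onto the invariants of $X$ in
characteristic zero. Representations of the algebraic group $\SL_N$ over
$\Q$ are semisimple, so $Q_X$ has a rational matrix in the standard basis.
The matrix of $\sigma$ is integral. This proves rationality.

Let $X$ be one of the $X_i$, and let $d$ be a common denominator of the
entries of $Q_X$. Over $\Z[1/d]$ the projection $Q_X$ splits the
$\SL_N$-module $X$ as $X'\oplus X''$, where $X'$ is trivial and $X''$ has
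no invariants over $\Q$. The elementary matrices $E_{ab}$, $a\ne b$,
generate the Lie algebra of $\SL_N$. So the linear map
$z\mapsto(E_{ab}z)_{a\ne b}$ is injective on $X''$. One of its maximal
minors is then non-zero, and the map remains injective modulo all but
finitely many primes $p$. For these primes $X''\otimes\Bbbk$ has no
non-zero invariants. As the functor $\cT\to\cC$ is full, $\one$ is not a
summand of $X''\otimes\Bbbk$ in $\cC$. Hence the functor takes the
reduction of $Q_X$ to $P_X$. It preserves traces, and the proof is
complete.
\end{proof}

A homomorphism $\varphi:F_m\to F_r$ defines a word map
$\PU(N)^r\to\PU(N)^m$. We call the image of the Haar measure under this
map the {\it distribution of $\varphi$ on $\PU(N)$}.

\begin{Th}\label{Transfer}
Suppose that $\varphi,\psi:F_m\to F_r$ have different distributions on
$\PU(N)$ for some $N$. Then the following holds for all but finitely many
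primes $p$: if $F$ is any free group having $F_r$ as a free factor, there
is no $\theta\in\Aut(F)$ with
$\theta\varphi(x_i)\equiv\psi(x_i)\pmod{\fK_p(F)}$ for all $i$.
\end{Th}

\begin{proof}
For a balanced tuple $v_1,\ldots,v_s\in F_m$, the function
$\prod_j\tr v_j$ is well defined on $\PU(N)^m$. These functions span a
dense subspace of the continuous functions invariant under simultaneous
conjugation. Indeed, by the Stone--Weierstrass theorem the functions
$$
\tr\bigl(B\circ((g_1)_{Y_1}\otimes\cdots\otimes(g_m)_{Y_m})\bigr),
\qquad Y_i=(V\otimes V^*)^{\otimes a_i},
$$
where $B$ is any linear operator, span a dense subspace of all continuous
functions. Averaging over conjugation makes $B$ equivariant under the
unitary group. By the first fundamental theorem of invariant theory
\cite{We}, such a $B$ is a linear combination of permutations dualized in
the factors $V^*$. Each of these gives the product of traces of a balanced
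tuple.

Both distributions are invariant under simultaneous conjugation. Hence
$$
\br{\varphi v_1,\ldots,\varphi v_s}_{N,0}\ne
\br{\psi v_1,\ldots,\psi v_s}_{N,0}
$$
for some balanced tuple. By Proposition \ref{Compare}, the corresponding
brackets $\br{\cdots}_{N,p}$ differ for all but finitely many $p$. Now
apply Theorem \ref{Obstr}.
\end{proof}

For example, a word which is not uniformly distributed on some $\PU(N)$ is
congruent to a primitive element modulo $p$-th powers for at most finitely
many primes $p$. For endomorphisms the unitary groups detect everything.

\begin{Lem}\label{Haar}
Let $\varphi$ be an endomorphism of $F_r$ whose distribution on $\PU(N)$
is the Haar measure for every $N\ge2$. Then $\varphi$ is an automorphism.
\end{Lem}

\begin{proof}
Let $\Phi$ be the word map on $\PU(N)^r$. For every compact set $U$,
$$
\vol U\le\vol\Phi^{-1}(\Phi(U))=\vol\Phi(U).
$$
Applying this to small balls, we see that the Jacobian of $\Phi$ vanishes
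nowhere. Since $\SU(N)$ covers $\PU(N)$, the word map on $\SU(N)^r$ is a
local diffeomorphism as well. This manifold is compact, connected and
simply connected, so the word map is a bijection.

Every finite group embeds in some $\SU(N)$. Therefore two homomorphisms
from $F_r$ to a finite group that agree on $\varphi(F_r)$ are equal.
Suppose that $\varphi(F_r)\ne F_r$. By M.~Hall's theorem \cite{Ha}, there
is an epimorphism $\pi$ from $F_r$ onto a finite group $\Gamma$ such that
$\Delta=\pi\varphi(F_r)$ is a proper subgroup. In the permutational wreath
product $(\Z/2)^{\Gamma/\Delta}\rtimes\Gamma$, the indicator function of
the coset $\Delta$ centralizes $\Delta$ but not $\Gamma$. Conjugating
$\pi$ by this function gives a different homomorphism that agrees with
$\pi$ on $\varphi(F_r)$, a contradiction. So $\varphi$ is surjective, and
$F_r$ is Hopfian.
\end{proof}

\begin{Th}\label{Rigid}
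Let $\varphi$ be an endomorphism of $F_r$. Suppose that for infinitely
many primes $p$ there are a free group $F$ having $F_r$ as a free factor
and an automorphism $\theta$ of $F$ such that
$$
\theta(x_i)\equiv\varphi(x_i)\pmod{\fK_p(F)}\qquad(i=1,\ldots,r).
$$
Then $\varphi$ is an automorphism. The same holds with $\fB_p$ in place of
$\fK_p$.
\end{Th}

\begin{proof}
By Theorem \ref{Transfer}, $\varphi$ has the same distribution as the
identity on every $\PU(N)$, and Lemma \ref{Haar} applies. The last
statement follows from $\fB_p(F)\le\fK_p(F)$.
\end{proof}

\section{Automorphisms that do not lift}

We equip automorphism groups with the topology of pointwise convergence.

\begin{Th}\label{Main}
Let $p\ge5$, and let $\fV$ be a variety containing $\fK_p$ or, if $p=5$,
containing $\fK_5\cap\fE_3$. Suppose that $\fV$ has finite exponent or is
locally nilpotent. Let $F$ be a free group of infinite rank $\kappa$.
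Then $F/\fV(F)$ has a non-tame automorphism which moves only one element
of a basis, and the tame automorphisms form a nowhere dense subgroup of
index $2^\kappa$ in $\Aut(F/\fV(F))$.

This applies to $\fB_n$ for every $n$ divisible by $p$, to $\fK_p$, and to
$\fE_3$ and $\fE_4$.
\end{Th}

\begin{proof}
Arrange a basis of $F$ in pairs $x_i,y_i$ $(i<\kappa)$, and use the same
letters for their images in $F/\fV(F)$.

If $\fV$ has finite exponent $n$, choose $k$ prime to $n$ with
$k\equiv2\pmod p$, and put $u_i=x_i^k$. If $\fV$ is locally nilpotent, we
may instead put $u_i=x_i[x_i,y_i]$. In either case
$$
x_i\mapsto u_i,\qquad y_i\mapsto y_i
$$
is an automorphism of the free group of $\fV$ on $x_i,y_i$. In the first
case its inverse is another power map. In the second case it is an
endomorphism of a finitely generated nilpotent group which is the identity
modulo the commutator subgroup, so it is surjective and hence bijective.

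For $S\subseteq\kappa$, let $\alpha_S$ be the automorphism of $F/\fV(F)$
which acts in this way on the pairs with $i\in S$ and fixes all other
letters. By Theorem \ref{NotPrim}, no tame automorphism takes $x_i$ to
$u_i$. So $\alpha_{\{i\}}$, which moves only $x_i$, lies outside the
closure of the tame subgroup. Every neighbourhood of the identity contains
some $\alpha_{\{i\}}$. The closure is thus a subgroup which is not open,
and so it has empty interior.

If $i\in S\setminus T$, then $\alpha_T^{-1}\alpha_S$ takes $x_i$ to $u_i$.
Hence the $\alpha_S$ lie in pairwise distinct cosets of the tame subgroup.
The whole group has cardinality at most $2^\kappa$, so the index is
$2^\kappa$.

Finally, $\fE_3$ is locally nilpotent by Heineken \cite{He}, and $\fE_4$
by Havas and Vaughan-Lee \cite{HV}. Both contain $\fK_5\cap\fE_3$.
\end{proof}

\begin{Cor}
Let $q$ be a prime. The variety $\fB_q$ has the lifting property if and
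only if $q\le3$, and the same is true of $\fK_q$.
\end{Cor}

\begin{proof}
For $q\le3$ these varieties are nilpotent, and \cite{BM} applies. For
$q\ge5$ use Theorem \ref{Main}.
\end{proof}

\begin{Cor}\label{Almost}
Let $\varphi$ be an endomorphism of $F_r$ which is not an automorphism and
has non-zero determinant on the abelianization. Extend it by the identity
to a free group $F$ of infinite rank. Then, for all but finitely many
primes $p$, it induces a non-tame automorphism of $F/\fK_p(F)$.
\end{Cor}

\begin{proof}
If $p$ does not divide the determinant, $\varphi$ is bijective on the
Frattini quotient of the finite $p$-group $F_r/\fK_p(F_r)$, and hence on
this group itself. So it induces an automorphism of $F/\fK_p(F)$. By
Theorem \ref{Rigid}, this automorphism is tame for only finitely many $p$.
\end{proof}

\begin{Rem}
By the theorem of Bryant and Macedo\'nska, every automorphism in Theorem
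\ref{Main} and Corollary \ref{Almost} becomes tame modulo each term of the
lower central series. No single nilpotent quotient can therefore detect
the obstruction.

Our method needs a prime $p\ge5$. We obtain nothing about the Burnside
varieties of exponent $2^a3^b$, or about the free soluble groups of
derived length at least three.
\end{Rem}

\end{document}
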